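\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\tO{\widetilde{O}}
\def\rad{\mathrm{rad}}
\def\val{\mathrm{val}}

\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\textbf{Proof:}}\rm}{\hfill$\Box$\bigskip}

\title{The Planar Three-Center Problem in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a set $P$ of $n$ points in the plane, the \emph{three-center} problem asks for three congruent disks of the smallest radius whose union covers $P$. The problem with two disks has been solvable in near-linear time since 1996. For three disks we know of no earlier subquadratic algorithm, and the natural method of guessing one disk and solving a two-center instance takes roughly cubic time. We give an exact algorithm that runs in $O(n^{3/2}\log^{O(1)}n)$ expected time. It places the centers in grid cells and then restricts two of the three disks to one-dimensional families, along which every point is covered during a single interval. The main difficulty arises when two disks almost coincide and the third almost touches them. We resolve it with a structural lemma on two-disk covers of a point set from which a third, sliding disk is removed.
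\end{abstract}

\section{Introduction}
\label{sec:intro}

The $k$-center problem is one of the basic clustering problems of computational geometry. Given a set $P$ of $n$ points in the plane, it asks for $k$ congruent disks of the smallest radius that together cover $P$. The centers may lie anywhere. This paper is about the case $k=3$.

The problem is NP-hard when $k$ is part of the input~\cite{MS84}, and it can be solved in $n^{O(\sqrt{k})}$ time~\cite{HLC93,AP02}. For $k=1$, Megiddo~\cite{Me83a} gave a linear-time algorithm. For $k=2$, a series of near-quadratic algorithms (e.g., \cite{HS91,Ep92}) ended with the near-linear algorithm of Sharir~\cite{Sh97}. After further improvements~\cite{Ep97,Ch99a,Wa22}, Cho, Oh, Wang, and Xue~\cite{COWX24} reached the optimal $O(n\log n)$ bound.

Much less is known for $k=3$. A given radius can be tested in roughly $n^3$ time, by trying $O(n^2)$ positions for one disk and running a two-center algorithm on the remaining points. Choi, Lee, and Ahn~\cite{CLA23} gave a near-quadratic algorithm for points in convex position. The rectilinear three-center problem takes linear time~\cite{SW96}, but that result depends on the shape of the square. On the negative side, Blank et al.~\cite{Bl26} showed that the Euclidean problem in the plane is 3SUM-hard for $k=6$. To the best of our knowledge, it has been open whether three centers can be found in subquadratic time.

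\paragraph{Our result.}
We solve the three-center problem exactly in $\tO(n^{3/2})$ expected time on the real RAM, where $\tO(\cdot)$ hides factors polylogarithmic in $n$. In particular, the same time suffices to decide whether $n$ unit disks can be pierced by three points. We do not reach near-linear time, and we make no attempt to optimize the logarithmic or constant factors.

\paragraph{Our approach.}
We start from the idea behind the unit-disk range reporting structures of Wang and Zhao~\cite{WZ25}. They use a grid to arrange that all relevant unit circles are seen from one side. The circles then behave like lines: they have a monotone envelope, and the part of the envelope that matters to a query point is contiguous. We apply this idea to the unknown centers instead of to a query point. If a disk sticks out of the other two, then its center can be moved onto an envelope of unit arcs within its grid cell. Each point of $P$ is covered along a contiguous part of that envelope. We call a sequence of sets with this contiguity property a \emph{chain}. Once two disks are confined to chains, contiguity also implies that the feasible centers of the third disk are described by regions of near-linear complexity. This lets us test about $n^{3/2}$ pairs of sets in $\tO(n)$ time.

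Several other ingredients come from earlier work. Sliding a center to the boundary of an intersection of disks, and sorting the points around a point common to the disks, are the two devices of Sharir's two-center algorithm~\cite{Sh97}. Unions of intersections of disks were used by Agarwal, Sharir, and Welzl~\cite{ASW98} for the discrete two-center problem. Our division into blocks and strips follows Overmars and Yap~\cite{OY91}.

These tools fail in one configuration, where two disks almost coincide and the third is almost tangent to them. Only the third disk then has an envelope, and there may be no common point. We cut its chain into $O(\sqrt{n})$ blocks and build new chains for each block. The new chains can miss a disk only if a certain obstruction appears on its side of the bisector of the two close centers. We prove that the convexity of the envelope forbids obstructions on both sides at once.

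\paragraph{Outline.}
Section~\ref{sec:pre} defines chains and the grid, and states a lemma that classifies triples of cells. That lemma is proved in Section~\ref{sec:cells}. Section~\ref{sec:main} derives the main result from two further lemmas, one for searching chains and one for constructing them. They are proved in Sections~\ref{sec:search} and~\ref{sec:build}, except that the case of two close centers is deferred to Section~\ref{sec:close}. Section~\ref{sec:conclude} has some final remarks.

\section{Preliminaries}
\label{sec:pre}

Let $r^*$ be the optimal radius. For a finite set $X$, let $\rad(X)$ be the radius of its smallest enclosing disk, with $\rad(\emptyset)=0$. Recall that if $|X|\ge2$, then the points of $X$ on the boundary of this disk do not lie in an arc shorter than a half circle. The disk is determined by two points of $X$, or by three that form an acute triangle.

Most of the paper deals with a fixed radius $r$, which we scale to $1$. Let $D_c$ be the closed unit disk centered at $c$, and let $K(X)=\bigcap_{p\in X}D_p$, where $K(\emptyset)$ is the plane. Thus $X\subseteq D_c$ if and only if $c\in K(X)$. We call $X$ \emph{coverable} if $\rad(X)\le1$.

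We assume that $r$ is \emph{generic}: among the circles of radius $r$ centered at the points of $P$, no two are tangent and no three are concurrent. This excludes finitely many values. It can be enforced by increasing $r$ infinitesimally, which does not change whether a set is coverable.

A circle of radius at least $1$ meets a unit disk in a (possibly empty) arc shorter than a half circle, unless it bounds that disk. It follows that each point of $X$ contributes at most one edge to $\partial K(X)$. We use the following known tools.

\begin{lemma}\label{lem:tools}{\em\cite{Ep92,HS91}}
A sequence of $m\le n$ points can be preprocessed in $\tO(m)$ time so that the following holds. If $X$ is a union of $O(1)$ contiguous parts of preprocessed sequences, then in $\tO(1)$ expected time we can compute
\begin{enumerate}
\item the smallest enclosing disk of $X$;
\item the intersection of a given unit circle with $K(X)$.
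\end{enumerate}
The first operation and its preprocessing do not depend on $r$.
\end{lemma}

Here a balanced tree on each sequence splits $X$ into $O(\log n)$ canonical subsets. The first operation is Eppstein's optimization over an intersection of preprocessed polyhedra~\cite{Ep92}. The second amounts to finding the tangents from a point to the circular hull of each canonical subset~\cite{HS91}.

\subsection{Chains and blocks}

\begin{definition}(Chain)
A {\em chain} is a sequence $\calA=(A_1,\ldots,A_N)$ of $O(n)$ subsets of $P$, called its {\em members}, such that for every $p\in P$ the indices $t$ with $p\in A_t$ are consecutive (there may be none).
\end{definition}

A chain is stored in $O(n)$ space by recording the range of indices of each point. A point \emph{switches} between two consecutive members if it belongs to exactly one of them. Each point switches at most twice. Every subsequence of a chain is a chain.

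Let $b=\lceil\sqrt{n}\rceil$. A \emph{block} is a chain with at most $b$ members in which at most $b$ points switch. A greedy scan cuts any chain into $O(\sqrt{n})$ blocks. For a block $\calB=(B_1,\ldots,B_M)$, we write $E$ for the set of points that switch in $\calB$, called \emph{event points}, and $U$ for the set of points that lie in no member. With $E_s=E\setminus B_s$, the points left over by $B_s$ form the set
\[
P_s=P\setminus B_s=U\cup E_s .
\]
For a chain $\calA$ and a block $\calB$, define the \emph{value}
\[
\val(\calA,\calB)=\min_{t,s}\ \rad\bigl(P\setminus(A_t\cup B_s)\bigr).
\]

\subsection{A grid for the centers}

The greedy algorithm of Gonzalez~\cite{Go85} finds, in $O(n)$ time, three points $g_1,g_2,g_3$ and a number $\rho$ such that every point of $P$ is within distance $\rho$ of some $g_i$ and $\rho/2\le r^*\le\rho$. We assume $\rho>0$ and consider only radii $r\in[\rho/2,\rho]$.

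Let $\epsilon>0$ be a small constant. We divide the square of side $8\rho$ centered at each $g_i$ into $O(1)$ closed square \emph{cells} of diameter at most $\epsilon\rho/2$. After scaling, every cell has diameter at most $\epsilon$. In each cell we fix a point, its \emph{pole}, perturbed symbolically so that it lies on no line through two points of $P$. The cells and poles do not depend on $r$. A \emph{center cell} is a cell within distance $2\rho$ of some $g_i$. Every disk of radius $r$ that contains a point of $P$ is centered in a center cell.

\begin{definition}(Exposed Cell)
In a triple of cells, a cell $\sigma$ is {\em exposed in direction $w$} if, for every $c\in\sigma$, the half circle $\{x\in\partial D_c:(x-c)\cdot w\le0\}$ is disjoint from all unit disks centered in the other two cells.
\end{definition}

\begin{lemma}\label{lem:cells}
For every $\eta>0$ there is an $\epsilon\in(0,\eta]$ such that every triple $\sigma_1,\sigma_2,\sigma_3$ of center cells, suitably numbered, is of one of the following types.
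\begin{enumerate}
\item Some pole lies in the interior of $D_c$ for all $c\in\sigma_1\cup\sigma_2\cup\sigma_3$.
\item Each of $\sigma_1$ and $\sigma_3$ is exposed in a direction whose angle is a multiple of $\epsilon$ in $[0,2\pi)$.
\item The set $\sigma_1\cup\sigma_2$ has diameter at most $\eta$, and its distance from $\sigma_3$ is at least $2-\eta$.
\end{enumerate}
\end{lemma}

We take $\eta$ to be an absolute constant that is small enough for the estimates of Section~\ref{sec:close}. There are then $O(1)$ triples, and the type of each can be found in $O(1)$ time.

\section{Proving Lemma~\ref{lem:cells}: Classifying triples of cells}
\label{sec:cells}

We first treat three points in place of three cells.

\begin{observation}\label{obs:three}
Any three unit disks, suitably numbered $D_{c_1},D_{c_2},D_{c_3}$, satisfy one of the following: (1) their interiors have a common point; (2) each of $\partial D_{c_1}$ and $\partial D_{c_3}$ contains a closed half circle disjoint from the other two disks; (3) $c_1=c_2$ and $|c_1c_3|\ge2$.
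\end{observation}
\begin{proof}
Suppose that (1) fails. If two centers coincide, then (3) holds. Otherwise, let $c_1c_3$ be a longest side of the possibly degenerate triangle $c_1c_2c_3$, and let $\alpha_i$ be the angle at $c_i$. By symmetry, it suffices to find the half circle on $\partial D_{c_1}$.

For $j=2,3$, the set $\partial D_{c_1}\cap D_{c_j}$ lies in the arc that is centered at the direction of $c_j$ and has half-width $\phi_j=\arccos\min\{1,|c_1c_j|/2\}<\pi/2$. These two arcs lie in a closed arc of length $\max\{2\phi_2,\,2\phi_3,\,\alpha_1+\phi_2+\phi_3\}$. It is therefore enough to show that $\alpha_1+\phi_2+\phi_3<\pi$.

If $|c_1c_3|\ge2$, this holds because $\phi_3=0$ and $\alpha_1<\pi/2$. Otherwise, the midpoint of $c_1c_3$ is interior to $D_{c_1}$ and $D_{c_3}$, so its distance from $c_2$ is at least $1>|c_1c_3|/2$. Hence $\alpha_2<\pi/2$ and the triangle is acute. Its circumradius is at least $1$, since (1) fails. Thus $|c_1c_2|\ge2\sin\alpha_3$ and $|c_1c_3|\ge2\sin\alpha_2$, which give $\phi_2\le\pi/2-\alpha_3$ and $\phi_3\le\pi/2-\alpha_2$. We obtain $\alpha_1+\phi_2+\phi_3\le2\alpha_1<\pi$.
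\end{proof}

For each triple $\tau=(c_1,c_2,c_3)$, the observation gives an $\epsilon_\tau\in(0,\eta]$ with the following property. Let $\sigma_i$ be any set within distance $2\epsilon_\tau$ of $c_i$. In case (1), one disk of radius $\epsilon_\tau$ is interior to all unit disks centered in the three sets. In case (2), each of $\sigma_1$ and $\sigma_3$ is exposed in all directions of an angular range of length $2\epsilon_\tau$. In case (3), the conditions of type 3 hold.

Up to translation, the triples of diameter at most $10$ form a compact set. We cover it by the open $\epsilon_\tau$-neighborhoods of finitely many triples $\tau$, and let $\epsilon$ be the least of these numbers $\epsilon_\tau$. A disk of radius $\epsilon$ as in case (1) lies in the gridded area, so it contains a cell and its pole. This proves the lemma for cells that contain a triple of diameter at most $10$.

In a triple of larger diameter, one point is at distance more than $5$ from both others. If the other two are also more than $4$ apart, all three cells are exposed in every direction. If not, we translate the remote cell to distance $5$ from the other two, which affects none of the three conditions, and apply the bounded case. This proves Lemma~\ref{lem:cells}.

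\section{The three-center algorithm}
\label{sec:main}

The algorithm rests on the next two lemmas, which are proved in Sections~\ref{sec:search} and~\ref{sec:build}.

\begin{lemma}\label{lem:search}
Given a chain $\calA$ and a block $\calB$, we can compare $\val(\calA,\calB)$ with a given radius in $\tO(n)$ expected time. We can compute $\val(\calA,\calB)$, with indices $t,s$ attaining it, in $\tO(n^{3/2})$ expected time.
\end{lemma}

A \emph{single pair} is a pair $(A,B)$ of implicitly represented subsets of $P$. Its value is $\rad(P\setminus(A\cup B))$.

\begin{lemma}\label{lem:build}
Given $r\in[\rho/2,\rho]$, in $\tO(n^{3/2})$ expected time we can compute $O(\sqrt{n})$ chain-block pairs, as well as $O(n^{3/2})$ single pairs with their values, such that the following hold.
\begin{enumerate}
\item Every member of a chain or block, and both sets of every single pair, can be covered by a disk of radius $r$.
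\item If $r^*\le r$, then some pair has value at most $r$.
\item The computation depends on $r$ only through $\tO(1)$ rounds of independent sign tests of constant-degree polynomials in $r$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{theo:main}
The three-center problem for $n$ points in the plane can be solved in $\tO(n^{3/2})$ expected time.
\end{theorem}
\begin{proof}
We first solve the decision problem and then use it to find $r^*$.

\paragraph{Decision.}
By Lemma~\ref{lem:build}(1) and (2), we have $r^*\le r$ if and only if some pair has value at most $r$. We test every chain-block pair by Lemma~\ref{lem:search}. The total time is $\tO(n^{3/2})$. If the answer is yes, evaluating one successful pair yields three covering disks within the same time.

\paragraph{Fixing the pairs.}
We apply parametric search~\cite{Me83b} to the computation of Lemma~\ref{lem:build} only. Assume $r^*>\rho/2$, which one decision verifies. In each round we collect the roots of all tested polynomials and locate $r^*$ among them with $O(\log n)$ decisions. After $\tO(n^{3/2})$ time we have an interval $(r_1,r_2]$ containing $r^*$, and a collection of pairs that is the output of Lemma~\ref{lem:build} for every generic $r\in(r_1,r_2)$.

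Let $\mu$ be the least value of these pairs. We claim that $r^*=\min\{\mu,r_2\}$. If $\mu<r_2$, then Lemma~\ref{lem:build}(1) shows that every generic $r\in(\max\{\mu,r_1\},r_2)$ is feasible. Since $r^*>r_1$, this gives $r^*\le\mu$. Hence $r^*\le\min\{\mu,r_2\}$ in all cases. Conversely, if $r^*<r_2$, then Lemma~\ref{lem:build}(2) gives $\mu\le r$ for every generic $r\in(r^*,r_2)$, and so $\mu\le r^*$.

\paragraph{Computing $\boldsymbol{\mu}$.}
The values of the single pairs are known. We scan the chain-block pairs in random order, as in~\cite{Ch99b}. We compare the value of each with the least value found so far, and compute it only if it is smaller. This happens $O(\log n)$ times in expectation. By Lemma~\ref{lem:search}, the scan takes $\tO(n^{3/2})$ expected time. A last decision at $r^*$ produces the disks.
\end{proof}

\section{Proving Lemma~\ref{lem:search}: Searching a chain and a block}
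\label{sec:search}

We begin with the region of centers that can cover what some member of a chain leaves over.

\begin{lemma}\label{lem:union}
Let $X_1,\ldots,X_N$ be subsets of a set of at most $m$ points of $P$, where $N\le m$. Suppose that for each of these points $p$ the indices $t$ with $p\notin X_t$ are consecutive. Then $G=\bigcup_tK(X_t)$ has $\tO(m)$ edges and can be computed in $\tO(m)$ time.
\end{lemma}
\begin{proof}
For a point $x$ of the plane, $x\in K(X_t)$ if and only if $X_t$ avoids every $p$ with $|px|>1$. Hence the indices $t$ with $x\in K(X_t)$ are consecutive.

Let $x$ be a vertex of $G$. By genericity, it lies on the circles of exactly two points $p$ and $p'$. Every $X_t$ with $x\in K(X_t)$ contains $p$ or $p'$, as otherwise $x$ would be interior to $G$. Both points occur in these sets because $x$ is a vertex. Thus one of the sets contains both points, or two consecutive sets contain one each. In other words, $x$ is a vertex of $K(X)$ for a set $X$ in the sequence
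\[
X_1,\ X_1\cup X_2,\ X_2,\ X_2\cup X_3,\ \ldots,\ X_N.
\]
Each point belongs to a prefix and a suffix of this sequence. We store these ranges in a segment tree, and let $Q_\nu$ be the set of points stored at a node $\nu$. Then $X$ is the union of the sets $Q_\nu$ along a root-to-leaf path. So there are a node $\nu$ and an ancestor $\nu'$ of $\nu$ (possibly $\nu$ itself) such that $x$ is a vertex of $K(Q_\nu\cup Q_{\nu'})$ on an edge contributed by $Q_\nu$. For fixed $\nu$ and $\nu'$ there are at most $2|Q_\nu|$ such vertices. Since $\sum_\nu|Q_\nu|=O(m\log m)$, the region $G$ has $O(m\log^2m)$ vertices and edges.

We compute $G$ by divide and conquer. For a range $T$ of indices, let $X_T=\bigcap_{t\in T}X_t$ and $G(T)=\bigcup_{t\in T}K(X_t\setminus X_T)$. If $T_1$ and $T_2$ are the halves of $T$, then
\[
G(T)=\bigl(G(T_1)\cap K(X_{T_1}\setminus X_T)\bigr)\cup\bigl(G(T_2)\cap K(X_{T_2}\setminus X_T)\bigr).
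\]
Let $m_T$ be $|T|$ plus the number of points whose membership changes within $T$. Every operand and every result in this formula is a region of the kind just analyzed, and so has $\tO(m_T)$ edges. A crossing of the boundaries of two operands is a vertex of the result. Hence each operation takes $\tO(m_T)$ time by a plane sweep. The numbers $m_T$ sum to $O(m)$ on each level of the recursion. Finally, $G=G(T)\cap K(X_T)$ for the full range $T$.
\end{proof}

\paragraph{Comparing the value with a radius.}
We scale the radius to $1$ and test whether the value is at most $1$. Strict inequality is tested by decreasing the radius infinitesimally.

Cut $\calA$ wherever an event point of $\calB$ switches. This gives at most $2b+1$ \emph{strips}. In one strip, the set $E'=E\setminus A_t$ does not depend on $t$, and
\[
P\setminus(A_t\cup B_s)=Z\cup X_t\cup Y_s .
\]
Here $Z$ consists of the points of $U$ that are in no member of the strip, $X_t$ consists of the points of $U\setminus A_t$ that switch within the strip, and $Y_s=E'\setminus B_s$. The indices $t$ and $s$ are now independent. Some remainder is coverable if and only if
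\[
G\cap G'\cap K(Z)\ne\emptyset,\qquad\text{where } G=\bigcup_tK(X_t)\text{ and } G'=\bigcup_sK(Y_s).
\]
We compute $G$ and $G'$ by Lemma~\ref{lem:union}.

The set $Z$ may be large, so we do not construct it. It consists of the points of $U$ whose range in $\calA$ is empty, ends before the strip, or starts after the strip. We sort $U$ once by each end of the ranges, and then Lemma~\ref{lem:tools} applies to $Z$ in every strip. In particular, we can find a point $x_0\in K(Z)$ or learn that there is none.

Suppose that $G\cap G'\cap K(Z)$ is nonempty but misses $x_0$. Walking straight from one of its points to $x_0$, we stay in $K(Z)$ and leave $G\cap G'$. Therefore, the intersection is nonempty if and only if $x_0\in G\cap G'$, or $\partial G\cap K(Z)$ meets $G'$, or $\partial G'\cap K(Z)$ meets $G$.

To test the second condition, we clip each edge of $G$ to $K(Z)$ by Lemma~\ref{lem:tools}(2). The clipped edges do not cross one another, and neither do the edges of $G'$. A sweep over both sets either stops at the first intersection between them, or determines for each clipped edge whether it lies in $G'$. The third condition is symmetric.

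A strip with $m$ members and switches thus costs $\tO(m+b)$ time. The total over all strips is $\tO(n+b^2)=\tO(n)$.

\paragraph{Computing the value.}
For each $s$, we sort $P_s$ by each end of the ranges in $\calA$. Then $P_s\setminus A_t$ is a union of $O(1)$ contiguous parts, and Lemma~\ref{lem:tools}(1) gives its radius. Doing this for all $t$ and $s$ takes $\tO(nb)$ time. This proves Lemma~\ref{lem:search}.

\section{Proving Lemma~\ref{lem:build}: Constructing the chains}
\label{sec:build}

We describe two kinds of chains and then assign them to the three types of triples.

\subsection{Envelope chains}
\label{sec:envelope}

Suppose that a cell $\sigma$ of a triple is exposed in direction $w$. Let $Q$ be the set of points of $P$ at distance more than $1$ from both other cells, and let $R=\sigma\cap K(Q)$. If three unit disks centered in the three cells cover $P$, then the center in $\sigma$ lies in $R$. We discard the triple if $R$ is empty.

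Regard $w$ as pointing upwards, and let $\Gamma$ be the upper boundary of the convex set $R$. It is the graph of a concave function, formed by unit arcs and sides of $\sigma$.

\begin{lemma}\label{lem:push}
Let $c\in R$, and let $c'$ be the point of $\Gamma$ reached from $c$ in direction $w$. Then $P\cap D_c\subseteq P\cap D_{c'}$.
\end{lemma}
\begin{proof}
Suppose that $p\in P\cap D_c$ is not in $D_{c'}$. Let $c''$ be the last point of the segment from $c$ to $c'$ with $p\in D_{c''}$. Then $|pc''|=1$ and $(p-c'')\cdot w\le0$. As $c''\in\sigma$ and $\sigma$ is exposed, we have $p\in Q$. But then $c'\in K(Q)\subseteq D_p$, a contradiction.
\end{proof}

If two points of $\Gamma$ lie in $D_p$ for some $p\in P$, then so does the chord between them. By Lemma~\ref{lem:push}, so does the part of $\Gamma$ between them. Hence the distinct sets $P\cap D_c$, in the order in which they occur as $c$ traverses $\Gamma$, form a chain of coverable sets. We call it the \emph{envelope chain} of $\sigma$. For every $c\in R$, some member contains $P\cap D_c$.

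To compute the chain, we read the vertices of $K(Q)$ off the farthest-point Voronoi diagram of $Q$, examining each edge independently, and obtain $\Gamma$. We find the ends of $D_p\cap\Gamma$ for each $p$, using Lemma~\ref{lem:tools}(2) and the four sides of $\sigma$, and sort them along $\Gamma$. This takes $\tO(n)$ time.

\subsection{Interval chains}

Let $o$ be a pole and let $X\subseteq P$. For each of the four axis-parallel rays from $o$, sort $X$ counterclockwise around $o$ starting at that ray. For each $t$, let $A_t$ be the longest coverable run that starts at the $t$-th point. Both ends of $A_t$ are nondecreasing in $t$, so these sets form a chain. We call the four chains the \emph{interval chains} of $X$ around $o$. (If $X$ is empty, their only member is $\emptyset$.) They are computed in $\tO(n)$ time by independent binary searches, using Lemma~\ref{lem:tools}(1).

A closed wedge with apex $o$ and angle less than $3\pi/2$ misses one of the four rays. Therefore, if the points of $X$ in such a wedge are coverable, then they lie in a member of an interval chain.

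\begin{observation}\label{obs:wedge}
Let two distinct unit disks contain $o$ in their interiors. The rays from $o$ through the two crossings of their boundaries split the plane into two wedges, one for each disk. Each wedge has angle less than $3\pi/2$, and within it the union of the disks coincides with its own disk.
\end{observation}
\begin{proof}
Every ray from $o$ meets each circle once, and the farther circle changes exactly at the two crossings. The arc of each circle outside the other disk is longer than a half circle, so it subtends an angle greater than $\pi/2$ at the interior point $o$. The other wedge thus has angle less than $3\pi/2$.
\end{proof}

\subsection{The three types}

We output the single pair $(\emptyset,\emptyset)$, which handles the case that $P$ is coverable. We then process every triple of center cells. To verify Lemma~\ref{lem:build}(2), suppose that $P$ is not coverable but is covered by $D_{c_1},D_{c_2},D_{c_3}$, with $c_i\in\sigma_i$.

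\paragraph{Type 1.}
Let $o$ be the pole given by Lemma~\ref{lem:cells}. We pair each interval chain of $P$ around $o$ with each block of each such chain.

Discard repeated disks, so that two or three remain. Label each ray from $o$ by the disk that reaches farthest along it. By Observation~\ref{obs:wedge}, no two labels alternate four times in the cyclic order. With at most three labels, it follows that at most one label occupies more than one wedge. Set aside that label, or an arbitrary one if there is none. Each other label occupies at most one wedge, of angle less than $3\pi/2$. The points of $P$ in that wedge lie in its disk, and hence in a member of an interval chain. All remaining points lie in the disk that was set aside. Thus some pair has value at most $1$.

\paragraph{Type 2.}
We pair the envelope chain of $\sigma_1$ with each block of the envelope chain of $\sigma_3$. Some members of the two chains contain $P\cap D_{c_1}$ and $P\cap D_{c_3}$, and the remaining points lie in $D_{c_2}$.

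\paragraph{Type 3.}
The cell $\sigma_3$ is exposed in the direction from its pole to the pole of $\sigma_1$, because the half circles facing the other way stay at distance at least $2-3\eta$ from $\sigma_1\cup\sigma_2$. We cut its envelope chain into blocks. Some member $B_s$ of some block contains $P\cap D_{c_3}$, so $P_s\subseteq D_{c_1}\cup D_{c_2}$. We apply the following lemma to every block. Its proof is in Section~\ref{sec:close}.

\begin{lemma}\label{lem:close}
For a block $\calB$ as above, in $\tO(n)$ expected time we can compute $O(1)$ chains and, for each $s$, $O(b)$ {\em special sets} $A$ together with $\rad(P_s\setminus A)$. All members and special sets are coverable. If $P_s$ is covered by two unit disks centered in $\sigma_1\cup\sigma_2$, then $P_s\setminus A$ is coverable for some $A$ that is a member of one of the chains or a special set for $s$.
\end{lemma}

We pair these chains with $\calB$, and output the single pair $(A,B_s)$ for each special set $A$ for $s$.

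\medskip
Each triple has $O(\sqrt{n})$ blocks, so the time and the number of pairs are as claimed. Parts (1) and (2) of Lemma~\ref{lem:build} have been verified. For part (3), the angular orders and the radii of Lemma~\ref{lem:tools}(1) do not depend on $r$. The steps that do, here and in Section~\ref{sec:close}, form $O(1)$ stages. Each stage is a sort or a batch of independent searches that make $\tO(1)$ tests each. We sort with a sorting network of polylogarithmic depth and process all blocks simultaneously. This proves Lemma~\ref{lem:build}.

\section{Proving Lemma~\ref{lem:close}: Two close centers}
\label{sec:close}

Let $\Omega$ be the convex hull of $\sigma_1\cup\sigma_2$. Place the origin at the pole $o$ of $\sigma_1$, with the pole of $\sigma_3$ on the positive $x$-axis, and let $z=(1,0)$. Two points are \emph{near} each other if their distance is $O(\sqrt{\eta})$. Let $D^*$ be the disk of radius $1+\eta$ centered at $o$.

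A point of $P$ outside $D^*$ lies in the set $Q$ of Section~\ref{sec:envelope}, and so in every member of $\calB$. Hence $U\cup E\subseteq D^*$. An event point is also within distance $1$ of $\sigma_3$, so its $x$-coordinate is at least $1-2\eta$. Thus all event points are near $z$. We fix a closed wedge $\Lambda$ with apex $o$ and angle $O(\sqrt{\eta})$, symmetric about the positive $x$-axis, that contains all points of $D^*$ with $x$-coordinate at least $1-2\eta$.

The next observation is what the convexity of the envelope contributes.

\begin{observation}\label{obs:shadow}
Let $e,e'\in E$. If $u\in U\cap\Lambda$ lies between $e$ and $e'$ in angular order around $o$, then $u$ lies in the triangle $oee'$.
\end{observation}
\begin{proof}
Otherwise, the segment $ou$ crosses $ee'$ at a point $x$. There are points $c,c'\in\Gamma$ that define members of $\calB$, with $e\in D_c$ and $e'\in D_{c'}$. Taking convex combinations, $x\in D_{c''}$ for a point $c''$ of the chord $cc'$. Along the ray from $o$ through $u$, the distance to $c''$ decreases until the ray has left $D^*$. Hence $u\in D_{c''}$. By Lemma~\ref{lem:push}, $u$ is covered from a point of $\Gamma$ between $c$ and $c'$. So $u$ lies in a member of $\calB$, contrary to $u\in U$.
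\end{proof}

\begin{observation}\label{obs:enclose}
Let $X\subseteq D^*$ be a nonempty finite set whose smallest enclosing disk has center $h$ and radius $\varrho$. If $\varrho\le1$, then $X\cup\{o\}$ is coverable. If $\varrho\ge1$, then $h$ is near $o$ and $\varrho\le1+\eta$.
\end{observation}
\begin{proof}
Some $x\in X$ with $|xh|=\varrho$ satisfies $(x-h)\cdot(h-o)\ge0$. Therefore $|oh|^2+\varrho^2\le|ox|^2\le(1+\eta)^2$, which gives the second claim. It also gives $|oh|+\varrho\le\sqrt2(1+\eta)<2$. The first claim follows, since $X\cup\{o\}$ lies in a disk of radius $\max\{\varrho,(|oh|+\varrho)/2\}$.
\end{proof}

\subsection{The candidates}

Let $\prec$ order $U\cup E$ counterclockwise around $o$, starting just after the upper side of $\Lambda$. The points of $\Lambda$ come last. For a set $X$, write $X[p,p']=\{x\in X:p\preceq x\preceq p'\}$, and define $X(p,p']$ similarly. We construct four kinds of \emph{candidates}.

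\begin{enumerate}
\item \emph{Side chains.} For each side of $\Omega$, take the sets $P\cap D_c$ as $c$ traverses the side. They form a chain because a disk meets a segment in a segment.

\item \emph{The interval chains} of $U$ around $o$.

\item \emph{The mixed chain.} For $x\in U\cup E$, let $f(x)$ be the last point $p\in U$ such that $U[p,x]\cup\{x\}$ is not coverable. If there is none, let $f(x)$ be a symbol that precedes all points. For $v\in U$, define
\[
A_v=U(f(v),v]\ \cup\ \{e\in E:f(e)\prec f(v)\}.
\]
The function $f$ is nondecreasing on $U$, so the sets $A_v$, ordered by $v$, form a chain. We keep only the coverable ones.

\item \emph{Special sets.} For each $s$ and each $e\in E_s$, let $a$ be the first point of $P_s$ such that $P_s[a,e]$ is coverable. Let $a'$ be the last point of $P_s$ such that $P_s[a,a']$ is coverable. Then $P_s[a,a']$ is a special set for $s$.
\end{enumerate}

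We construct the last two kinds a second time for the mirror order, which runs clockwise from the lower side of $\Lambda$.

All candidates are coverable. The side chains are found by sorting. For the others, we apply Lemma~\ref{lem:tools}(1) to $U$ and to each $E_s$ in angular order, and to $E$ sorted by $f$. Each $f(x)$, $a$, and $a'$ takes one binary search. Each $A_v$, and the complement in $P_s$ of each special set, is a union of $O(1)$ contiguous parts of these sequences. The total time is $\tO(n+b^2)=\tO(n)$.

\subsection{Correctness}

Fix $s$ as in the lemma. A \emph{solution} is a pair of unit disks centered in $\Omega$ that covers $P_s$. By hypothesis, one exists. The \emph{private points} of a disk of a solution are the points of $P_s$ outside the other disk. If a candidate $A$ contains all of them, then $P_s\setminus A$ lies in the other disk and we are done. So we assume the following, and derive a contradiction.
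\begin{quote}
$(\ast)$ \ No member of the chains above, and no special set for $s$, contains all private points of a disk of a solution.
\end{quote}

\begin{observation}\label{obs:private}
Let $D_c$ be a disk of a solution.
\begin{enumerate}
\item Every unit disk that contains the private points of $D_c$ is centered in $\Omega$.
\item $D_c$ has a private event point.
\item $D_c$ has a private point outside $\Lambda$.
\end{enumerate}
\end{observation}
\begin{proof}
If a disk as in (1) had its center $c'$ outside $\Omega$, then the segment $cc'$ would meet $\partial\Omega$. By convexity, the unit disk centered there would contain the private points. So would a member of a side chain, contrary to $(\ast)$.

By $(\ast)$, $D_c$ has private points, so the two disks are distinct. By Observation~\ref{obs:wedge}, the private points lie in the wedge of $D_c$, and all points of $U$ in that wedge lie in $D_c$. If no private point were an event point, then a member of an interval chain of $U$ would contain them all. This proves (2).

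A private point is outside the other disk, so its distance from $o$ is between $1-\eta$ and $1+\eta$. If it lies in $\Lambda$, then it is near $z$. Since $z\notin\Omega$, (3) follows from (1) applied to $D_z$.
\end{proof}

\paragraph{The shape of a solution.}
The bisector $\ell$ of the two centers meets $\Omega$ and separates two event points. Thus it passes near $o$ and near $z$, and it makes an angle $O(\sqrt{\eta})$ with the $x$-axis. Let $D_1$ be the \emph{lower} disk, whose center is below $\ell$, and let $D_2$ be the \emph{upper} disk. Private points of $D_1$ are strictly below $\ell$, and those of $D_2$ are strictly above it.

The two circles cross near $-z$ and near $z$. The wedge of $D_1$ runs counterclockwise from the first crossing to the second. The second crossing lies in $\Lambda$, since each wedge contains an event point. Hence the private points occur in the order $\prec$ as follows: first those of $D_2$ outside $\Lambda$, then all those of $D_1$, and then those of $D_2$ in $\Lambda$. By Observation~\ref{obs:private}, all three groups are nonempty.

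Let $q$ be the last point of the first group, so that $q\in U$. Let $q'$ and $v$ be the first and last points of the second group. Then $v\in\Lambda$ and
\begin{equation}\label{eq:inside}
P_s(q,v]\subseteq D_1,
\end{equation}
and this run contains all private points of $D_1$.

\paragraph{An extremal solution.}
Among all solutions, choose one that maximizes the counterclockwise angle from $q$ to $q'$ around $o$. Mirroring in the $x$-axis exchanges the roles of $D_1$ and $D_2$ and those of $q$ and $q'$, so this choice is symmetric in the two disks.

\begin{observation}\label{obs:extremal}
$P_s[q,v]$ is not coverable.
\end{observation}
\begin{proof}
Otherwise, a unit disk $D$ containing it forms a solution with $D_2$, by Observation~\ref{obs:private}(1). The private points of $D$ are the points of $P_s\setminus D_2$, the same as those of $D_1$. In the new solution, a private event point of $D_2$ is outside $P_s[q,v]$ and therefore follows $v$ within $\Lambda$. Hence $D$ is again the lower disk, and $q'$ is unchanged. The private points of $D_2$ outside $\Lambda$ now all precede $q$. The angle has thus increased, a contradiction.
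\end{proof}

Let $k$ be the last point of $E_s$ with $k\preceq v$. It exists by Observation~\ref{obs:private}(2), and $q\prec k$. Suppose that $P_s[q,k]$ is not coverable. By \eqref{eq:inside}, the special set for $s$ and $k$ then starts at the successor of $q$ in $P_s$ and extends at least to $v$, contrary to $(\ast)$. Therefore,
\begin{equation}\label{eq:k}
P_s[q,k]\text{ is coverable.}
\end{equation}
By Observation~\ref{obs:extremal}, we have $k\ne v$, and so $v\in U$.

Let $\xi(x)$ be the coordinate of a point $x$ along $\ell$, increasing to the right. The next lemma produces the obstruction mentioned in Section~\ref{sec:intro}.

\begin{lemma}\label{lem:witness}
There are an event point $e\in E$ and a private point $u\in U$ of $D_1$ such that $e\prec u$ and $\xi(e)<\xi(u)$.
\end{lemma}
\begin{proof}
We first find a disk $H$, with center $h$ and radius $\varrho\ge1$, and points $y$, $e\in E$, and $u\in U$ with the following properties.
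\begin{enumerate}
\item[(a)] $H$ is the smallest enclosing disk of a finite subset of $D^*$ that contains $v$.
\item[(b)] $y$ is on the segment $oq$ and is not interior to $D_1$. Both $y$ and $u$ lie on $\partial H$, and $e\prec u\preceq v$.
\item[(c)] The counterclockwise arc of $\partial H$ from $y$ to the ray $oe$ is shorter than a half circle, while the one from $y$ to $u$ is at least a half circle.
\item[(d)] $|ye|\le2\varrho$, and $e$ is strictly to the right of the directed line from $y$ to $h$.
\end{enumerate}
By (a) and Observation~\ref{obs:enclose}, $h$ is near $o$, so the cyclic orders along $\partial H$ and around $o$ agree. By (b), $u$ lies in $\Lambda$ and is near $z$. By (c), the antipode of $y$ lies between the rays $oe$ and $ou$, so $y$ is near $-z$. These facts do not use (d).

\paragraph{Case (1): $U[q,v]$ is coverable.}
Let $H$ be the smallest enclosing disk of $P_s[q,v]$. By Observation~\ref{obs:extremal}, $\varrho>1$. Consider a minimal subset that determines $H$. It is not coverable. So it contains $q$ by \eqref{eq:inside}, an event point $e\preceq k$ by the case assumption, and a point $u\succ k$ by \eqref{eq:k}. The choice of $k$ gives $u\in U$. These three points are distinct, so by minimality they form an acute triangle inscribed in $H$, with $h$ in its interior. They occur counterclockwise in the order $q,e,u$. Thus (a)--(d) hold with $y=q$.

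\paragraph{Case (2): $U[q,v]$ is not coverable.}
Let $W=U(q,v]$. By \eqref{eq:inside}, $W$ is coverable, so $f(v)=q$. By \eqref{eq:k}, every $e\in E_s$ with $e\preceq v$ satisfies $f(e)\prec q$. Hence $A_v$ contains all private points of $D_1$. By $(\ast)$ it was not kept in the mixed chain, so it is not coverable.

Let $y$ be the point of the segment $oq$ farthest from $o$ such that $W\cup\{y\}$ is coverable. It exists because $W\cup\{o\}\subseteq D_1$, and $y\ne q$. Let $H$ be the smallest enclosing disk of $W\cup\{y\}$. Since $y$ cannot be advanced, we have $\varrho=1$ and $y\in\partial H$, and $y$ is not interior to $D_1$. Call the points of $W\cup\{y\}$ on $\partial H$ \emph{contacts}. They do not lie in an arc shorter than a half circle.

As $A_v$ is not coverable, some event point $e\in A_v$ is outside $H$. Since $f(e)\prec q$, Observation~\ref{obs:enclose} gives a unit disk $D$ that contains $U[q,e]\cup\{e,o\}$. It contains $y$, so $|ye|\le2$. It also contains the point $e^\circ$ where the segment $oe$ crosses $\partial H$. Because $D\ne H$, the arc $\gamma=\partial H\cap D$ is shorter than a half circle. It contains $y$, $e^\circ$, and every contact in $U[q,e]$.

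If $\gamma$ contained the counterclockwise arc from $e^\circ$ to $y$, then it would contain all contacts, which is impossible. Hence it contains the counterclockwise arc from $y$ to $e^\circ$, and that arc is shorter than a half circle. Let $u$ be the last contact counterclockwise from $y$. The arc from $y$ to $u$ contains all contacts, so it is at least a half circle. In particular, $u\in W$ and $e\prec u$. This proves (a)--(c).

For (d), the line $yh$ meets $D$ in a segment that contains $y$ but not the antipode of $y$. So the points of this line in $D$ that are not interior to $H$ are $y$ and points behind $y$. They are far from $z$. The segment $e^\circ e$ lies in $D$, avoids the interior of $H$, and is near $z$, so it misses the line. Since $e^\circ$ is strictly to the right of the line, so is $e$.

\paragraph{The point $\boldsymbol{u}$ is private.}
We now treat both cases together. The disk $D_2$ contains $o$ and $q$, and hence $y$. Also $H\ne D_2$, because $v\in H\setminus D_2$. Suppose that $u\in D_2$. The arc $\partial H\cap D_2$ is shorter than a half circle and contains $u$ and $y$. By (c), it contains the counterclockwise arc from $u$ to $y$. The ray $ov$ leaves $H$ through this arc, and $v\in H$. By convexity $v\in D_2$, a contradiction. Thus $u$ is a private point of $D_1$.

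\paragraph{Comparing the coordinates.}
The point $u$ is strictly below $\ell$. The point $y$ is on or above $\ell$, since it lies in $D_2$ and is not interior to $D_1$. Let $\theta_u,\theta_h,\theta_e$ be the angles of the directions from $y$ to $u,h,e$, measured clockwise from the rightward direction of $\ell$. All three are $O(\sqrt{\eta})$ in absolute value. By (c) and (d), they satisfy $0<\theta_u\le\theta_h<\theta_e$. The chord $yu$ has length $2\varrho\cos(\theta_h-\theta_u)$. Therefore,
\[
\xi(e)-\xi(y)\le2\varrho\cos\theta_e<2\varrho\cos\theta_h\le2\varrho\cos(\theta_h-\theta_u)\cos\theta_u=\xi(u)-\xi(y).
\]
This proves the lemma.
\end{proof}

\paragraph{Proving Lemma~\ref{lem:close}.}
The candidates and the extremal solution are symmetric in the two disks. The mirror image of Lemma~\ref{lem:witness} thus gives an event point $e'$ and a private point $u'\in U\cap\Lambda$ of $D_2$, with $u'\prec e'$ and $\xi(e')<\xi(u')$. Within $\Lambda$, the private points of $D_1$ precede those of $D_2$. Hence
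\[
e\prec u\prec u'\prec e'.
\]
By Observation~\ref{obs:shadow}, both $u$ and $u'$ lie in the triangle $oee'$. Both are near $z$, so their $\xi$-coordinates exceed $\xi(o)$. It follows that
\[
\max\{\xi(u),\xi(u')\}>\max\{\xi(o),\xi(e),\xi(e')\}.
\]
This is impossible, because a linear function on a triangle attains its maximum at a vertex. Therefore $(\ast)$ is false. This proves Lemma~\ref{lem:close} and completes the proof of Theorem~\ref{theo:main}.

\section{Concluding remarks}
\label{sec:conclude}

We have shown that three centers in the plane can be found in $\tO(n^{3/2})$ expected time. The exponent comes from one balance: there are $O(n/b)$ blocks, and each costs $\tO(n+b^2)$ time. A near-linear algorithm along these lines would have to avoid scanning all of $U$ for every block, both in the search of Section~\ref{sec:search} and in the construction of Section~\ref{sec:close}. Whether such an algorithm exists remains open.

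Our method does not give a subquadratic algorithm for four or five centers. It leaves only one disk unrestricted, and with four disks there may be two that have no exposed half circle.

\end{document}
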